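\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\ggo}{\mathfrak{g}} \newcommand{\kg}{\mathfrak{k}}
\newcommand{\pg}{\mathfrak{p}}  \newcommand{\hg}{\mathfrak{h}}
\newcommand{\lgo}{\mathfrak{l}} \newcommand{\mg}{\mathfrak{m}}
\newcommand{\RR}{\mathbb{R}}    \newcommand{\lca}{\mathcal{L}}
\newcommand{\ip}{\langle\cdot,\cdot\rangle}
\newcommand{\Or}{\mathrm{O}}
\DeclareMathOperator{\Ricci}{Ric} \DeclareMathOperator{\ricci}{Rc}
\DeclareMathOperator{\Der}{Der}   \DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On diagonal homogeneous Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

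\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lafuente and Lauret that a homogeneous
Ricci soliton is Ricci flow diagonal if and only if it is isometric to an
algebraic soliton. Along a normalized diagonal solution, the squared norm of the
Lie bracket of the isometry algebra is both constant and a sum of exponentials
with positive coefficients. The exponents must therefore vanish, and this is the
algebraic soliton equation. The characterization of algebraic solitons by the
bracket flow follows from the same lemma.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Ricci soliton keeps its shape under the Ricci flow, so any scale-free invariant
of its isometry class is conserved along the solution. In this note we apply this
to two invariants of a homogeneous metric: the spectrum of the Ricci operator and
the norm of the Lie bracket of the Killing fields.

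In the homogeneous setting, the standard way to solve the soliton equation is to
ask that the Ricci operator differ from a multiple of the identity by a
derivation. The condition goes back to \cite{L01} for nilpotent groups, and a
homogeneous space satisfying it is called an {\it algebraic soliton}. It refers to
a choice of transitive group. Lafuente and Lauret \cite[Section 5]{LL14a} found its
intrinsic meaning:

\begin{quote}
Among homogeneous Ricci solitons, those isometric to an algebraic soliton are
exactly those whose Ricci flow solution stays diagonal in a fixed orthonormal
basis of a tangent space.
\end{quote}

Their proof starts from Jablonski's theorem \cite{J15} that the soliton is
{\it semi-algebraic}: it flows by scaling and by a one-parameter group of
automorphisms, whose generator $D$ can be arranged to vanish on the isotropy
algebra. They express the solution in terms of $D$, show by a commutator and trace
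computation that $D$ is normal when the solution is diagonal, and then invoke the
fact that the transpose of a normal derivation is a derivation. The converse is
obtained through the bracket flow. The extensions to other flows in
\cite[Theorem 4.10]{L17} and \cite[Theorem 7.3]{L19} also start from a
semi-algebraic presentation. Jablonski \cite{J14} later showed that every
homogeneous Ricci soliton is algebraic, so that both conditions always hold. That
result rests on the structure theory of \cite{LL14b}, and through it on geometric
invariant theory; we neither use it nor reprove it.

The proof in Section \ref{main} needs no semi-algebraic presentation, no normal
operators and no bracket flow. Normalize the solution so that all its metrics are
isometric. If it is diagonal, then its Ricci operator is a diagonal matrix with
constant spectrum, hence a constant matrix $cI+\mathrm{Diag}(d_i)$. The squared
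norm of the bracket at time $s$ is then
$$
\sum_{i,j,k} e^{2s(d_i+d_j-d_k)}(\mu_{ij}^k)^2,
$$
where the $\mu_{ij}^k$ are the structure constants of the isometry algebra. This is
constant only if $d_k=d_i+d_j$ whenever $\mu_{ij}^k\ne0$, which says that
$\mathrm{Diag}(d_i)$ is a derivation. Section \ref{BF}, which is not needed for the
theorem, recovers the dynamical characterization in \cite{LL14a}.

Several ingredients come from earlier work. The convexity of a norm along a
diagonal one-parameter group is the basic observation of Kempf and Ness
\cite{KN79}, and is a familiar tool for Lie brackets (see e.g.\ \cite{N11}). That
isometries between the metrics of the solution normalize the isometry group is also
the first step in \cite{J15}. The reductive decomposition we use is the one in
\cite{LL14a}, and the explicit solution in the easy implication appears there and,
for Lie groups, in \cite{LW13}. Our contribution is to combine the two conserved
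quantities so that the derivation comes directly from the Ricci operator.

\section{Preliminaries}\label{pre}

Manifolds and transitive groups are connected, and actions are almost effective. We
write $\ricci$ for the Ricci tensor and $\Ricci$ for the Ricci operator.

\subsection{The Ricci flow of a homogeneous soliton}
Let $(M,g)$ be a homogeneous Riemannian manifold and $G$ the identity component of
its isometry group. On $G$-invariant metrics the Ricci flow
$\partial_tg(t)=-2\ricci(g(t))$ is an ODE. Its maximal solution with $g(0)=g$ is
{\it the} Ricci flow solution starting at $g$. There is no ambiguity, since a
complete solution with curvature bounded on compact time intervals is determined by
its value at one time \cite{CZ06,K10}.

Given $c\in\RR$, the substitution $g_s=e^{2cs}g(t)$,
$t=\int_0^se^{-2c\sigma}d\sigma$, turns the Ricci flow into
\begin{equation}\label{flow}
\partial_sg_s=-2\big(\ricci(g_s)-cg_s\big),\qquad g_0=g.
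\end{equation}
Here $s\in\RR$ corresponds to $1-2ct=e^{-2cs}>0$.

The metric $g$ is a {\it Ricci soliton} with constant $c$ if
$\ricci(g)=cg+\lca_Xg$ for a complete vector field $X$. If $\psi_s$ is the flow of
$X$, then $\psi_{-2s}^*g$ solves \eqref{flow}. By uniqueness,
\begin{equation}\label{iso}
g_s\ \text{is $G$-invariant and isometric to $g$, for all } s\in\RR.
\end{equation}

\begin{remark}
Uniqueness for the ODE is enough here, because the $G$-invariance of $\psi_s^*g$
can be checked directly, as in \cite[Appendix]{HPW15}. If $Y$ is a Killing field of
$g$, then $\lca_{[Y,X]}g=\lca_Y(\ricci(g)-cg)=0$. So $\ad X$ preserves the
finite-dimensional space of Killing fields, and $(\psi_s)_*Y=e^{-s\ad X}Y$ is
Killing for $g$; that is, $Y$ is Killing for $\psi_s^*g$.
\end{remark}

\subsection{Diagonal and algebraic solitons}
We recall the two notions to be compared, following \cite{LL14a}.

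\begin{definition}
$(M,g)$ is {\it Ricci flow diagonal} if some tangent space $T_oM$ has a
$g$-orthonormal basis which is orthogonal for every $g(t)$.
\end{definition}

\begin{definition}
A Riemannian homogeneous space $(H/L,g)$ with reductive decomposition
$\hg=\lgo\oplus\mg$ is an {\it algebraic soliton} if, at the origin,
$$
\Ricci(g)=aI+E_\mg,\qquad\text{for some}\quad a\in\RR,\quad E\in\Der(\hg),\quad
E\lgo\subset\lgo,
$$
where $E_\mg$ is the map induced by $E$ on $\mg\equiv\hg/\lgo$.
\end{definition}

\section{Diagonal solitons and the norm of the bracket}\label{main}

Fix $o\in M$, with isotropy group $K\subset G$. We view the Lie algebra $\ggo$ of
$G$ as the space of all Killing fields of $g$, so that $\kg$ consists of those
vanishing at $o$. (The sign change in the bracket does not affect automorphisms or
derivations.)

The Killing form $B$ of $\ggo$ is negative definite on $\kg$. Indeed, $K$ is
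compact, so for $Z\in\kg$ the map $\ad Z$ is skew-symmetric for some inner product,
and $B(Z,Z)=-\|\ad Z\|^2$. If $\ad Z=0$, then $Z$ is a $G$-invariant field
vanishing at $o$, so $Z=0$. Thus the $B$-orthogonal complement $\pg$ of $\kg$ gives
a reductive decomposition $\ggo=\kg\oplus\pg$, with $\pg\equiv T_oM$ by evaluation
at $o$.

To each $G$-invariant metric $g'$ we attach an inner product on $\ggo$ and the
corresponding squared norm of the bracket,
$$
\ip_{g'}:=(-B|_{\kg\times\kg})\oplus g'(o),\qquad
N(g'):=\sum_{i,j}\big\|[Y_i,Y_j]\big\|_{g'}^2,
$$
where $\{Y_i\}$ is any $\ip_{g'}$-orthonormal basis of $\ggo$.

\begin{lemma}\label{inv}
If a $G$-invariant metric $g'$ is isometric to $g$, then some automorphism of
$\ggo$ preserves $\kg$ and $\pg$ and carries $\ip_{g'}$ to $\ip_g$. In particular,
$N(g')=N(g)$.
\end{lemma}

\begin{proof}
Take an isometry $f:(M,g')\to(M,g)$. After composing it with an element of $G$, we
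have $f(o)=o$. The fields in $\ggo$ are Killing for $g'$, so the injective
homomorphism $f_*$ maps $\ggo$ into $\ggo$, and is an automorphism. It preserves
$\kg$ and $B$, hence also $\pg$, where it acts as $df|_o$.
\end{proof}

\begin{theorem}\label{thm}
For a homogeneous Ricci soliton $(M,g)$ with constant $c$, the following are
equivalent:
\begin{itemize}
\item[(i)] $(M,g)$ is Ricci flow diagonal.
\item[(ii)] $D:=\left[\begin{smallmatrix}0&0\\0&\Ricci(g)-cI\end{smallmatrix}\right]$
is a derivation of the isometry algebra $\ggo=\kg\oplus\pg$.
\item[(iii)] $(M,g)$ is isometric to an algebraic soliton.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $e_1,\dots,e_n$ be a $g$-orthonormal basis of
$\pg\equiv T_oM$ in which every $g_s$ is diagonal. By \eqref{flow}, the matrix
$$
\Ricci(g_s)-cI=-\tfrac12\,g_s^{-1}\partial_sg_s
$$
is diagonal too. Its diagonal entries are continuous in $s$, and by \eqref{iso}
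they lie in the finite set of eigenvalues of $\Ricci(g)-cI$. They are therefore
constants $d_1,\dots,d_n$, and $g_s(e_i,e_i)=e^{-2sd_i}$.

Append a $(-B)$-orthonormal basis $\{e_i\}_{i>n}$ of $\kg$, set $d_i=0$ for $i>n$,
and write $[e_i,e_j]=\sum_k\mu_{ij}^ke_k$. Then $De_i=d_ie_i$, and the basis
$\{e^{sd_i}e_i\}$ is orthonormal for $\ip_{g_s}$. By \eqref{iso} and
Lemma \ref{inv},
$$
N(g)=N(g_s)=\sum_{i,j,k}e^{2s(d_i+d_j-d_k)}(\mu_{ij}^k)^2,\qquad\forall s\in\RR.
$$
Differentiating twice at $s=0$ gives
$$
0=\sum_{i,j,k}(d_i+d_j-d_k)^2(\mu_{ij}^k)^2
=\sum_{i,j}\big\|[De_i,e_j]+[e_i,De_j]-D[e_i,e_j]\big\|_g^2,
$$
so $D$ is a derivation.

(ii)$\Rightarrow$(iii). By definition, $(G/K,g)$ is an algebraic soliton.

(iii)$\Rightarrow$(i). Write $M=H/L$ with $\Ricci(g)=aI+E_\mg$, and consider the
metrics
$$
\bar g_s:=g\big(e^{-2s(\Ricci(g)-aI)}\,\cdot\,,\cdot\big),\qquad s\in\RR.
$$
They are invariant under all isometries of $g$, and diagonal in an orthonormal
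eigenbasis of $\Ricci(g)$. Since $E_\mg$ is symmetric,
$\bar g_s=g(e^{-sE_\mg}\cdot,e^{-sE_\mg}\cdot)$ at the origin.

Present the universal cover of $M$ as $\widetilde H/\widetilde L$, with
$\widetilde H$ simply connected and $\widetilde L$ connected. The automorphism
$e^{-sE}$ of $\hg$ integrates to an automorphism of $\widetilde H$ preserving
$\widetilde L$. The induced diffeomorphism of $\widetilde H/\widetilde L$ fixes the
origin, has derivative $e^{-sE_\mg}$ there, and preserves the set of invariant
metrics. It therefore pulls the lift of $g$ back to the lift of $\bar g_s$. Hence
$$
\Ricci(\bar g_s)=e^{sE_\mg}\Ricci(g)\,e^{-sE_\mg}=\Ricci(g)
$$
at the origin, and so $\Ricci(\bar g_s)=\Ricci(g)$ everywhere. Thus $\bar g_s$
solves \eqref{flow} with $a$ in place of $c$, and $g(t)$ is diagonal whenever
$1-2at>0$. This is the whole interval of existence, as
$\Ricci(g(t))=(1-2at)^{-1}\Ricci(g)$, unless $\Ricci(g)=0$, in which case $g(t)$ is
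constant.
\end{proof}

\section{The bracket flow}\label{BF}

Let $(M,g)$ be a homogeneous Ricci soliton with constant $c$, let $\mu_0$ be the
bracket of $\ggo=\kg\oplus\pg$, and fix the inner product $\ip_g$. The
{\it bracket flow} corresponding to \eqref{flow} is the ODE
\begin{equation}\label{bf}
\tfrac{d}{ds}\mu=\mu(D_\mu\cdot,\cdot)+\mu(\cdot,D_\mu\cdot)-D_\mu\mu(\cdot,\cdot),
\qquad
D_\mu:=\left[\begin{smallmatrix}0&0\\0&\Ricci_\mu-cI\end{smallmatrix}\right],
\end{equation}
where $\Ricci_\mu$ is the Ricci operator of the simply connected homogeneous space
defined by the bracket $\mu$ and the fixed inner product on $\pg$. By
\cite[Theorem 3.10]{L13}, applied to the universal cover, the solution starting at
$\mu_0$ is
$$
\mu(s)=h_s\cdot\mu_0:=h_s\mu_0(h_s^{-1}\cdot,h_s^{-1}\cdot),
$$
where $h_s$ is the identity on $\kg$, preserves $\pg$, and carries $\ip_{g_s}$ to
$\ip_g$.

\begin{corollary}[cf.\ {\cite[Section 4]{LL14a}}]
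The conditions in Theorem \ref{thm} hold if and only if $\mu_0$ is a fixed point of
\eqref{bf}, and if and only if the $\omega$-limit set of $\mu(s)$ is a single
point.
\end{corollary}

\begin{proof}
Condition (ii) says exactly that $\mu_0$ is a fixed point, and then the
$\omega$-limit set is $\{\mu_0\}$. Conversely, suppose that this set is
$\{\lambda\}$. Being invariant under the flow, it consists of a fixed point. If
$\Phi_s$ is the automorphism that Lemma \ref{inv} gives for $g_s$, then
$\mu(s)=(h_s\Phi_s^{-1})\cdot\mu_0$ lies in the compact orbit
$(\Or(\kg)\times\Or(\pg))\cdot\mu_0$, and hence so does $\lambda$. Equation
\eqref{bf} is equivariant under $\Or(\kg)\times\Or(\pg)$, so $\mu_0$ is a fixed
point as well.
\end{proof}

\end{document}
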